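# Flexible Graph Connectivity without Linear Programming: A Short Deterministic Proof of the O(log n) Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ibrahimpur and Végh gave a randomized $O(\log n)$-approximation for $(p,q)$-Flexible Graph Connectivity. Their proof uses knapsack cover inequalities, a separation oracle, the ellipsoid method and Chernoff bounds. We give a short proof that uses none of these. The algorithm is greedy and deterministic. Its main idea is to measure the deficiency of a cut by the cost of the missing edges rather than by their number. The same argument improves the ratio for $\ell$ safety tiers from $O(\ell^2\log n)$ to $O(\ell\log(\ell n))$.

## 1. Introduction

An instance of $(p,q)$-Flexible Graph Connectivity, or $(p,q)$-FGC [1, 4], consists of an undirected multigraph $G=(V,E)$ on $n\ge2$ vertices, rational costs $c(e)\ge0$, a set $S\subseteq E$ of *safe* edges, and integers $p\ge1$ and $q\ge0$. The other edges are *unsafe*. A set $F\subseteq E$ is *feasible* if $(V,F)$ is $p$-edge-connected after the deletion of any set of at most $q$ unsafe edges. We assume that $E$ is feasible, fix a cheapest feasible set $F^*$, and write $\mathrm{OPT}=c(F^*)$.

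**Theorem 1.** *There is a deterministic polynomial-time algorithm for $(p,q)$-FGC that returns a feasible set of cost at most $(106\ln n+2)\,\mathrm{OPT}$.*

Here $p$ and $q$ are part of the input. Since parallel edges are allowed, they may be arbitrarily large compared with $n$.

### Previous results

Boyd, Cheriyan, Haddadan and Ibrahimpur [4] gave a deterministic $O(q\log n)$-approximation. Ibrahimpur and Végh [9] obtained a randomized $O(\log n)$-approximation, building on [2, 5]. Their proof has four stages:

1. Formulate the problem with cut-dependent knapsack cover inequalities.
2. Design a separation oracle and solve the relaxation by the ellipsoid method.
3. Round independently, with separate Chernoff estimates for light and heavy cuts.
4. Take a union bound over all scales of cuts, using Karger's bound on near-minimum cuts.

They ask whether their algorithm can be derandomized.

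Chandrasekaran, Jiang and Kalathur [6] simplify the analysis by weakening the relaxation. They still use a separation oracle, the ellipsoid method and randomized rounding. Both papers obtain ratio $O(\ell^2\log n)$ for $\ell$ safety tiers. These are the simplest proofs I know of.

Better ratios are known for small $p$ or $q$, but a constant ratio for all $p,q$ remains open. See [7] for a recent account.

### What is new

Theorem 1 implies the main theorem of [9] and shows that randomness is unnecessary. To my knowledge it is the first deterministic $O(\log n)$-approximation for this problem.

The proof occupies Sections 2 and 3. It replaces the four stages above by a Borůvka-type count and a set-cover-type greedy argument. Besides minimum cut computations, its only outside tool is Karger's bound, which [6, 9] also use. We apply it once, and recall its short proof in the appendix.

Section 4 is not needed for Theorem 1. It proves the improved multi-tier bound and recovers the integrality gap bound of [9] for $(p,q)$-FGC. I have not optimized the constants or the running time, whose exponent is large.

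### The idea and its sources

Each cut needs $p$ safe edges *or* $p+q$ edges in total. The product of the two deficiencies vanishes exactly when the cut is satisfied, so it is a natural potential for a greedy algorithm.

If deficiency means the *number* of missing edges, this fails even for $n=2$. Take $p=1$ and $q=k-1$, with one safe edge of cost $2$ and unsafe edges of costs $1,\frac12,\dots,\frac1k$. The greedy algorithm buys all the unsafe edges and pays about $\ln k$.

We use the *cost* of the missing edges instead. Once this potential has dropped by a factor polynomial in $n$, each remaining cut is so cheap to fix that we can fix them one at a time.

Several ingredients are borrowed:

- The edge weights, and the plan of first reaching near-feasibility and then covering the deficient cuts greedily, come from [4].
- Step 1 combines Borůvka's spanning tree algorithm with the strong components of Benczúr and Karger [3]. Each of its rounds is in effect the simple 2-approximation for flexible edge cover noted in [7].
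- The greedy analysis is in the style of Wolsey [13]. Encoding a disjunction by a product is a known device in submodular cover [8].
- Running greedy on a completion cost and then paying for the remainder resembles Zelikovsky's relative greedy method [14].

## 2. The algorithm

**Cuts.** For $\emptyset\ne R\subsetneq V$, the *cut* $\delta(R)$ is the set of edges with exactly one end in $R$. A set $F$ *satisfies* a cut $C$ if
$$|F\cap C\cap S|\ge p\qquad\text{or}\qquad |F\cap C|\ge p+q .$$
If $F\cap C$ has $s$ safe and $u$ unsafe edges, the worst deletion leaves $\max(s,\,s+u-q)$ of them. So $F$ is feasible if and only if it satisfies every cut.

**Options and prices.** The *options* of a cut $C$ are those pairs $(X,r)$ among $(C\cap S,\,p)$ and $(C,\,p+q)$ that have $|X|\ge r$. Since $E$ is feasible, each cut has one or two options. A set $F$ *meets* the option $o=(X,r)$ if $|F\cap X|\ge r$. Thus $F$ satisfies a cut exactly when it meets one of its options.

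The *price* of $o$ given $F$ is
$$g_o(F)=\min\{c(A): A\subseteq E,\ F\cup A\text{ meets }o\}.$$
It is the total cost of the $\max(0,\,r-|F\cap X|)$ cheapest edges of $X\setminus F$. By definition, $g_o(F)$ does not increase as $F$ grows, and
$$g_o(\emptyset)\le c(F)+g_o(F).\tag{1}$$
To *repair* a cut is to add to $F$ a cheapest edge set that makes $F$ satisfy it. This costs the smallest of the prices of its options.

**Weights.** Give safe edges weight $w(e)=1/p$ and unsafe edges weight $w(e)=1/(p+q)$. Then
$$w(F\cap C)\ge1\ \text{ if $F$ satisfies $C$},\qquad w(F\cap C)<2\ \text{ otherwise}.\tag{2}$$
In the second case, the safe edges and the unsafe edges each contribute less than $1$.

**Algorithm.** Start with $F$ equal to the set of zero-cost edges, and put $M=n^{16}$.

> **Step 1 (connect roughly).** Begin with the partition $\{V\}$. While some part can be split into two nonempty sets such that the $F$-edges between them weigh less than $1/4$ in total, split it. If the resulting partition is $\{V\}$, go to Step 2. Otherwise repair $\delta(W)$ for every part $W$, and start Step 1 again.
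>
> **Step 2 (greedy).** Let $\mathcal C$ be the family of cuts not satisfied at the end of Step 1. Keeping $\mathcal C$ fixed, define
> $$\Phi(F)=\sum_{C\in\mathcal C}\ \prod_{o\text{ option of }C}\frac{g_o(F)}{g_o(\emptyset)} .$$
> While $\Phi(F)>M^{-2}$, add an edge $e\notin F$ that maximizes $\big(\Phi(F)-\Phi(F+e)\big)/c(e)$.
>
> **Step 3 (finish).** Repair every cut in $\mathcal C$, and return $F$.

All denominators are positive, because $F$ contains every zero-cost edge and, at the start of Step 2, meets no option of a cut in $\mathcal C$. The output is feasible, because the cuts outside $\mathcal C$ are satisfied after Step 1 and the others after Step 3.

## 3. Analysis

We use the following standard fact. The count is due to Karger and Stein [10, 11], and the listing method to Vazirani and Yannakakis [12].

**Fact.** *Suppose every cut of a nonnegatively weighted graph on $n\ge2$ vertices has weight at least $\lambda>0$, and let $h\ge2$ be an integer. Then fewer than $n^h$ cuts have weight at most $h\lambda/2$. They can be listed in time polynomial in $n^h$ and the input size.*

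**Lemma 2.** *Step 1 costs at most $5\ln n\cdot\mathrm{OPT}$. Moreover, $|\mathcal C|\le M-1$, and $\mathcal C$ can be listed in polynomial time.*

*Proof.* Repairing $\delta(W)$ costs at most $c(F^*\cap\delta(W))$. Each edge leaves at most two parts, so a round of repairs costs at most $2\,\mathrm{OPT}$.

Let $P$ be the partition used in a round of repairs, and let $P'$ be the next partition. Every split of a part of $P$ has weight at least $1/4$, and this remains true as $F$ grows. Hence no split made in forming $P'$ divides a part of $P$. So each part of $P'$ is a union of parts of $P$.

Let $t=|P'|$, and let $s$ be the number of parts common to $P$ and $P'$. The cut of each common part has been repaired, so its $F$-edges weigh at least $1$ by (2). On the other hand, $P'$ was formed by $t-1$ splits, so the $F$-edges between its parts weigh less than $t/4$ in total. Counting each such edge at both ends gives $s<t/2$. Every other part of $P'$ contains at least two parts of $P$, and so
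$$|P|\ge s+2(t-s)>\tfrac32|P'|.$$
There are therefore at most $\log_{3/2}n\le2.5\ln n$ rounds of repairs.

At the end of Step 1, every cut of $(V,F)$ has weight at least $1/4$. By (2), the unsatisfied cuts have weight less than $2$. Apply the Fact with $\lambda=1/4$ and $h=16$, and discard the satisfied cuts from the list. ∎

**Lemma 3.** *For every $F\subseteq E$,*
$$\sum_{e\in F^*\setminus F}\big(\Phi(F)-\Phi(F+e)\big)\ \ge\ \Phi(F).$$

*Proof.* It suffices to prove this for the term of $\Phi$ belonging to a single cut. Let $o=(X,r)$ be an option of that cut which $F^*$ meets. We first show that
$$\sum_{e\in F^*\setminus F}\big(g_o(F)-g_o(F+e)\big)\ \ge\ g_o(F).\tag{3}$$

Put $d=r-|F\cap X|$. If $d\le0$, both sides are zero. Otherwise list $X\setminus F$ as $e_1,e_2,\dots$ in order of nondecreasing cost, so that $g_o(F)=c(e_1)+\dots+c(e_d)$. Adding $e_j$ to $F$ lowers the price by $c(e_j)$ if $j\le d$, and by $c(e_d)$ if $j>d$. These savings are nondecreasing in $j$, and the first $d$ of them sum to $g_o(F)$. Since $F^*$ contains at least $d$ of the edges $e_j$, (3) follows.

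The term of our cut has the form $g_o(F)f(F)$, where $f$ is nonnegative and nonincreasing. Adding $e$ therefore lowers it by at least $\big(g_o(F)-g_o(F+e)\big)f(F)$. Multiplying (3) by $f(F)$ finishes the proof. ∎

**Proof of Theorem 1.**

*Cost of Step 2.* While $\Phi(F)>0$, Lemma 3 shows that $F^*\setminus F$ is nonempty, so $\mathrm{OPT}>0$. By averaging, it also shows that some edge of $F^*\setminus F$ lowers $\Phi$ by at least $\Phi(F)/\mathrm{OPT}$ per unit of cost. The greedy edge $e$ thus satisfies
$$0\le\Phi(F+e)\le\Big(1-\frac{c(e)}{\mathrm{OPT}}\Big)\Phi(F).$$
In particular, $c(e)\le\mathrm{OPT}$.

Initially $\Phi\le|\mathcal C|<M$. If Step 2 adds any edges, let $B$ be the total cost of all but the last. Just before the last edge is added,
$$M^{-2}<\Phi(F)<M\exp(-B/\mathrm{OPT}),$$
so $B<3\ln M\cdot\mathrm{OPT}$. Hence Step 2 costs at most $(48\ln n+1)\,\mathrm{OPT}$.

*Cost of Step 3.* Let $F$ be the set at the end of Step 2. Every term of $\Phi(F)$ is at most $M^{-2}$ and has one or two factors. So every cut in $\mathcal C$ has an option $o$ with $M\,g_o(F)\le g_o(\emptyset)$. By (1), this gives
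$$g_o(F)\le\frac{c(F)}{M-1}.$$
There are at most $M-1$ cuts to repair, and prices never rise. So Step 3 at most doubles the cost, and the total is at most
$$2\,(5\ln n+48\ln n+1)\,\mathrm{OPT}=(106\ln n+2)\,\mathrm{OPT}.$$

*Running time.* Each partition in Step 1 takes $O(n)$ minimum cut computations in induced subgraphs. Prices and repairs are found by sorting. The family $\mathcal C$ is listed by Lemma 2. Step 2 has at most $|E|$ iterations, and each value of $\Phi$ is a sum of fewer than $n^{16}$ rationals of polynomial bit length. ∎

## 4. Two by-products

### 4.1 More tiers

In the multi-tier problem [6, 9] we are given nested sets $T_1\subseteq\dots\subseteq T_\ell=E$ and integers $1\le r_1\le\dots\le r_\ell$. A set $F$ is feasible if for every cut $C$ there is an $i$ with $|F\cap C\cap T_i|\ge r_i$. In the notation of [9], $T_i=E_1\cup\dots\cup E_i$ and $r_i=1+q_1+\dots+q_i$. Again we assume that $E$ is feasible.

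**Theorem 4.** *The multi-tier problem has a deterministic $O(\ell\log(\ell n))$-approximation algorithm whose running time is polynomial in $n^\ell$ and the input size.*

*Proof.* The options of $C$ are now the pairs $(C\cap T_i,r_i)$ with $|C\cap T_i|\ge r_i$. Give an edge $e$ weight $1/r_i$, where $i$ is the least index with $e\in T_i$. Then (2) holds with $\ell$ in place of $2$. Step 1 and its cost are unchanged, and the Fact with $h=8\ell$ gives $|\mathcal C|<n^{8\ell}$. Lemma 3 holds with the same proof.

Put $L=\ell n^2$, and run Step 2 until $\Phi(F)\le L^{-\ell}$. As before, this costs at most $(1+8\ell\ln n+\ell\ln L)\,\mathrm{OPT}$. Each term of $\Phi$ has at most $\ell$ factors. So by (1), for each $C\in\mathcal C$ we can choose an option $(C\cap T_i,r_i)$ of price at most $c(F)/(L-1)$.

Fix one ordering of $E$ by nondecreasing cost. Let $A_C$ be the shortest initial segment of $(C\cap T_i)\setminus F$ whose addition meets the chosen option, so that $c(A_C)\le c(F)/(L-1)$. Return the feasible set $F\cup\bigcup_{C\in\mathcal C}A_C$.

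To bound its cost, fix an index $i$ and a vertex pair $uv$, and consider the cuts whose chosen option has index $i$. A cut contains all $uv$-edges or none. So for each such cut $C$, the $uv$-edges of $A_C$ form an initial segment of the $uv$-edges in $T_i\setminus F$. These segments are nested, so their union lies in a single $A_C$ and costs at most $c(F)/(L-1)$. There are $\ell\binom n2\le L-1$ choices of $i$ and $uv$. Hence the last step again at most doubles the cost. The running time is bounded as in Theorem 1. ∎

### 4.2 The integrality gap

The guarantees of [6, 9] hold relative to a linear program. For $(p,q)$-FGC so does ours, although the algorithm never solves one.

Both relaxations have variables $x\in[0,1]^E$. For a cut $C$ and a set $J\subseteq C$ that does not satisfy $C$, put $a=p-|J\cap S|$, $b=p+q-|J|$ and $K=C\setminus J$. The constraint of [9] is $a\,x(K)+\max(0,b-a)\,x(K\cap S)\ge ab$. It implies the constraint of [6], which is
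$$\frac{x(K\cap S)}{a}+\frac{x(K)}{b}\ge1.\tag{4}$$

**Proposition 5.** *If $x\in[0,1]^E$ satisfies all constraints (4), then the algorithm of Section 2 returns a set of cost at most $(212\ln n+4)\sum_e c(e)x_e$.*

*Proof.* Put $y_e=\min(1,2x_e)$. We claim that every cut $C$ has an option $(X,r)$ with $y(X)\ge r$. Let $J=\{e\in C:x_e\ge1/2\}$. If $J$ satisfies $C$, the claim is clear. Otherwise one term in (4) is at least $1/2$, so $y(K\cap S)\ge a$ or $y(K)\ge b$. Then $y(C\cap S)\ge p$ or $y(C)\ge p+q$. Since $y\le1$, the corresponding pair is an option.

For this option $o$, use the notation from the proof of Lemma 3. We have $y(X\setminus F)\ge d$ and $0\le y\le1$. So the $y$-weighted sum of the savings is at least the sum of the $d$ smallest savings. Also, no edge saves more than its cost. Hence
$$g_o(F)\le\sum_{e\notin F}y_e\big(g_o(F)-g_o(F+e)\big)\le\sum_{e\in C}y_e\,c(e).$$
These inequalities replace the only two uses of $F^*$, namely (3) and the bound on a repair in Lemma 2. With sums over $F^*$ replaced by $y$-weighted sums, Section 3 holds with $\sum_e c(e)y_e\le2\sum_e c(e)x_e$ in place of $\mathrm{OPT}$. ∎

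## Appendix: proof of the Fact

This is the standard argument [11, 12]. Identify cuts with bipartitions of $V$, and call a cut *light* if its weight is at most $h\lambda/2$.

*Counting.* If $n\le h$, there are fewer than $2^n\le n^h$ cuts in all. Otherwise, repeatedly contract a random non-loop edge, chosen with probability proportional to its weight, until $h$ vertices remain. When $t$ vertices remain, the non-loop edges weigh at least $t\lambda/2$. So a fixed light cut survives with probability at least
$$\prod_{t=h+1}^n\Big(1-\frac ht\Big)=\binom nh^{-1}.$$
Fewer than $2^{h-1}$ cuts survive in any outcome. Hence there are fewer than $2^{h-1}\binom nh\le n^h$ light cuts.

*Listing.* Put the first vertex in $R$, and assign the other vertices one at a time to $R$ or to $V\setminus R$. Keep a partial assignment only if it extends to a light cut or has put every vertex so far in $R$. One minimum $s$–$t$ cut computation decides this. At most $n^h$ assignments survive at each of the $n$ levels. At the end, discard $R=V$. ∎
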